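\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\renewcommand{\thehyp}{A\arabic{hyp}}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathsf{T}}
\newcommand{\ii}{\mathrm{i}}

\title{An Elementary Proof of Asymptotic Mixed Normality for the
Quasi Maximum Likelihood Estimator in Bergomi-Type Volatility Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Forward variance models describe volatility through the motion of a whole
curve, and they are a standard tool in derivative pricing; see \cite{Bergomi}.
In a model of Bergomi type, the forward variance with maturity $u$ obeys
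\[
\frac{dV_t^u}{V_t^u}=k(\theta,u-t)\,dW_t,\qquad t\le u,
\]
where $W$ is a scalar Brownian motion and the kernel $k$ is known up to a
parameter $\theta$. The integrals $I_t^T=\int_t^TV_t^u\,du$ can be computed
from option prices. It is therefore natural to estimate $\theta$ from their
values at $n$ times and $d$ maturities.

Fukasawa and Tomita \cite{FT} constructed a quasi maximum likelihood estimator
for this problem, in the tradition of Genon-Catalot and Jacod \cite{GJ}. Their
main theorem says that it is asymptotically mixed normal at rate $\sqrt n$.
Tomita \cite{Tomita} has since treated singular kernels with a marginal
composite likelihood. That work concerns a different estimator, with a
different limit law. To our knowledge, the original proof of the theorem of
\cite{FT} is the only one so far.

That proof treats $I$ as the solution of an infinite-dimensional stochastic
differential equation. It expands the diffusion coefficient as an It\^o
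process, and then expands the diffusion coefficient of that process in turn.
It has ten lemmas and uses the stochastic Fubini theorem, the
Burkholder--Davis--Gundy and Borell--TIS inequalities, Kolmogorov's continuity
criterion, localization, and the stable limit theorem of Jacod \cite{Jacod}.
In this paper we prove the same theorem with three short lemmas and none of
these tools. We use neither the differential equation for $I$ nor any other
result of \cite{FT}. The simplification comes from three observations.

First, over one time step the forward variance curve is multiplied by a
lognormal field that is independent of the past. The conditional mean of a
squared increment of $I$ is thus given by an exact formula. It shows at once
that the bias of one step is of order $1/n$ plus the maturity mesh, which is
the delicate estimate in the problem.

Second, the squared increments enter the contrast only through one positive
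measure on the time interval, and this measure does not involve the parameter.
Its weak convergence gives convergence of the contrast in $C^2$. Consistency
and convergence of the Hessian follow together.

Third, since $k$ is positive, the weights in the score are bounded by a
nonrandom constant. No stopping is needed, and the stable central limit theorem
reduces to a second-order expansion of a characteristic function.

The remaining ideas are not new. The model, the estimator, the limit theorems,
and the idea of identifying $\theta$ from times close to the horizon are due to
\cite{FT}. Comparing an increment with a frozen coefficient times a Brownian
increment is the method of \cite{GJ,FT}, and the final Taylor expansion is
classical; see \cite{JS}. Our last lemma is a special case of the theorem of
\cite{Jacod}. We prove it directly by L\'evy's method of conditional
characteristic functions (see \cite{PT} for its use in stable convergence),
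combined with the familiar device of testing against exponentials of Wiener
integrals.

The results are stated in Section~\ref{sec:results}, and the two basic
estimates are proved in Section~\ref{sec:estimates}. Section~\ref{sec:contrast}
deals with the contrast and consistency, and Section~\ref{sec:clt} with the
limit law.

\section{Statement of Results}\label{sec:results}
\subsection{Notation and Assumptions}
Let $W$ be a standard Brownian motion on $(\Omega,\mathscr F,P)$, all of whose
paths are continuous. Let $\Theta\subset\mathbb R^q$ be compact and convex, and
let $\theta\in\Theta$ be the true value. We write $\xi$ for a generic parameter
and $\nabla$ for the gradient in $\xi$. The observation times are $t_i=i/n$,
$0\le i\le n$. The maturities $0=T_0<T_1<\dots<T_d\le1$ depend on $d$, and we put
\[
h\coloneqq\max_{1\le j\le d}(T_j-T_{j-1}),\qquad
\mu_d\coloneqq\frac1d\sum_{j=1}^d\delta_{T_j},\qquad
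\ell_n\coloneqq\frac1n\sum_{i=1}^n\delta_{t_{i-1}}.
\]
Limits are taken along an arbitrary sequence of pairs $(n,d)$ with
$n,d\to\infty$. We suppress $d$ from most of the notation. We say that a
function is \emph{signed near zero} if, for some $\delta\in(0,1)$, it is
strictly positive on all of $(0,\delta)$ or strictly negative on all of
$(0,\delta)$.

\begin{hyp}\label{A1}
The kernel $k$ is positive, the functions $k,\nabla k,\nabla^2k$ are continuous
on $\Theta\times[0,1]$, and $k(\theta,\cdot)\in C^1[0,1]$.
\end{hyp}
\begin{hyp}\label{A2}
For each $\xi\ne\theta$, the function $k(\xi,\cdot)-k(\theta,\cdot)$ is signed
near zero.
\end{hyp}
\begin{hyp}\label{A3}
For each $z\in\mathbb R^q\setminus\{0\}$, the function
$z^\T\nabla k(\theta,\cdot)$ is signed near zero.
\end{hyp}
\begin{hyp}\label{A4}
The measures $\mu_d$ converge weakly to a measure $\mu$ with a positive density
on $[0,1]$.
\end{hyp}
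\begin{hyp}\label{A5}
$\sqrt n\,h\to0$.
\end{hyp}
\noindent Each of these is implied by the assumption with the same number in
\cite{FT}. In particular, \ref{A1} follows from the conditions $k>0$ and
$k\in C^{2,2}(\Theta\times[0,1])$ imposed there.

Given a nonrandom, positive and continuous curve $V_0^\cdot$ on $[0,1]$, let
\begin{equation}\label{eq:V}
V_t^u\coloneqq V_0^u\exp\Big(\int_0^tk(\theta,u-r)\,dW_r
-\frac12\int_0^tk(\theta,u-r)^2\,dr\Big),\qquad 0\le t\le u\le1.
\end{equation}
We use the jointly continuous version given by \eqref{eq:parts} below. With the
convention that $\int_t^x=0$ when $x\le t$, define for $t,x\in[0,1]$
\[
I_t^x\coloneqq\int_t^xV_t^u\,du,\qquad
\sigma_t^x(\xi)\coloneqq\int_t^xk(\xi,u-t)V_t^u\,du,\qquad
s_t(\xi)\coloneqq\int\sigma_t^x(\xi)^2\,\mu(dx).
\]
The observable counterparts of the last two quantities are
\begin{equation}\label{eq:hat}
\hat\sigma_t^{T_j}(\xi)\coloneqq\sum_{l\le j,\ T_l>t}
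k(\xi,T_l-t)\big(I_t^{T_l}-I_t^{T_{l-1}}\big),\qquad
\hat s_t(\xi)\coloneqq\int\hat\sigma_t^x(\xi)^2\,\mu_d(dx).
\end{equation}

\subsection{Convergence of Contrast Functions}
Fix any $\epsilon>0$, and put
$Y_i\coloneqq n\int(I_{t_i}^x-I_{t_{i-1}}^x)^2\,\mu_d(dx)$. In this notation
the contrast of \cite{FT} and its limit are
\[
\begin{split}
U_n(\xi)&\coloneqq\frac1n\sum_{i=1}^n\Big[\log\big(\hat s_{t_{i-1}}(\xi)+\epsilon\big)
+\frac{Y_i+\epsilon}{\hat s_{t_{i-1}}(\xi)+\epsilon}\Big],\\
U(\xi)&\coloneqq\int_0^1\Big[\log\big(s_t(\xi)+\epsilon\big)
+\frac{s_t(\theta)+\epsilon}{s_t(\xi)+\epsilon}\Big]dt.
\end{split}
\]
The estimator $\hat\theta_n$ is any measurable minimizer of $U_n$ over $\Theta$.

\begin{thm}\label{thm:contrast}
Under \ref{A1} and \ref{A4}, the functions $U_n,\nabla U_n,\nabla^2U_n$
converge to $U,\nabla U,\nabla^2U$, uniformly on $\Theta$, in probability.
\end{thm}

\begin{cor}\label{cor:consistency}
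Under \ref{A1}, \ref{A2} and \ref{A4}, $\hat\theta_n\to\theta$ in probability.
\end{cor}
\noindent Both statements are proved in Section~\ref{sec:contrast}.

\subsection{Asymptotic Mixed Normality}
Define
\begin{equation}\label{eq:BD}
B(\xi)\coloneqq\int_0^1\frac{\nabla s_t(\xi)\nabla s_t(\xi)^\T}{(s_t(\xi)+\epsilon)^2}\,dt,
\qquad
D(\xi)\coloneqq2\int_0^1
\frac{s_t(\xi)^2\,\nabla s_t(\xi)\nabla s_t(\xi)^\T}{(s_t(\xi)+\epsilon)^4}\,dt,
\end{equation}
and write $B=B(\theta)$ and $D=D(\theta)$. These are the matrices $B^\epsilon$
and $D^\epsilon$ of \cite{FT}, whose vector $e_t$ equals $\nabla s_t/2$. Let
$\zeta$ be a standard normal vector in $\mathbb R^q$, defined on a product
extension of $\Omega$ and independent of $\mathscr F$. Recall that $X_n\to X$
\emph{$\mathscr F$-stably} if $E[Zg(X_n)]\to E[Zg(X)]$ for all bounded
$\mathscr F$-measurable $Z$ and all bounded continuous $g$. The main theorem is
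the following.

\begin{thm}\label{thm:main}
Suppose that \ref{A1}--\ref{A5} hold and that $\theta$ lies in the interior of
$\Theta$. Then $B$ and $D$ are positive definite and measurable with respect to
$\mathscr F^I\coloneqq\sigma(I_t^T:0\le t<T\le1)$, and
\[
\sqrt n\,(\hat\theta_n-\theta)\longrightarrow B^{-1}D^{1/2}\zeta
\qquad\text{$\mathscr F$-stably}.
\]
In particular the convergence is $\mathscr F^I$-stable, and given
$\mathscr F^I$ the limit is centered Gaussian with covariance
$\Gamma\coloneqq B^{-1}DB^{-1}$.
\end{thm}

Let $\hat B_n(\xi)$ and $\hat D_n(\xi)$ be given by \eqref{eq:BD} with $\hat s$
in place of $s$ and $\ell_n(dt)$ in place of $dt$.

\begin{cor}\label{cor:student}
Under \ref{A1}, \ref{A2} and \ref{A4}, $\hat B_n(\hat\theta_n)\to B$ and
$\hat D_n(\hat\theta_n)\to D$ in probability. Under the hypotheses of
Theorem~\ref{thm:main}, the matrix
$\hat\Gamma_n\coloneqq\hat B_n(\hat\theta_n)^{-1}\hat D_n(\hat\theta_n)\hat B_n(\hat\theta_n)^{-1}$
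exists and is positive definite with probability tending to one, and
$\sqrt n\,\hat\Gamma_n^{-1/2}(\hat\theta_n-\theta)$ is asymptotically standard
normal.
\end{cor}
\noindent The theorem and its corollary are proved in Section~\ref{sec:clt}.

\begin{rem}
These four statements contain Theorems 2.1 and 2.2 and Corollaries 2.1 and 2.2
of \cite{FT}. As in that paper, no rate is required in \ref{A4}, and the
initial curve need only be continuous.
\end{rem}

\section{Two Estimates}\label{sec:estimates}
Assumption \ref{A1} is in force for the rest of the paper. We abbreviate
$k(\theta,\cdot)$ to $k(\cdot)$ and write $\|\cdot\|_p$ for the norm of
$L^p(P)$. The letter $C$ and the symbol $O(\cdot)$ refer to nonrandom constants
that do not depend on $n$, $d$, $i$, $\xi$, or the time and maturity variables.

Integration by parts gives
\begin{equation}\label{eq:parts}
\int_0^tk(u-r)\,dW_r=k(u-t)W_t+\int_0^tk'(u-r)W_r\,dr.
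\end{equation}
Hence $V$ is jointly continuous, and it is adapted to the natural filtration
$(\mathscr G_t)$ of $W$. Moreover
$M\coloneqq\sup_{t\le u}V_t^u\le C\exp(C\sup_{t\le1}|W_t|)$ has moments of all
orders, by the reflection principle.

Put $\bar u\coloneqq T_l$ for $u\in(T_{l-1},T_l]$, and $\bar u\coloneqq u$ for
all other $u\in[0,1]$. Then $0\le\bar u-u\le h$, and \eqref{eq:hat} is the case
$x=T_j$ of the formula
\begin{equation}\label{eq:hatint}
\hat\sigma_t^x(\xi)=\int_t^xk(\xi,\bar u-t)V_t^u\,du,
\end{equation}
which we take as the definition for every $x\in[0,1]$.

We shall use the following fact several times. Let finite positive measures
$\nu_m$ on $[0,1]$ converge weakly to $\nu$. Let $K$ be a compact metric space,
and let measurable functions $g_m$ converge uniformly on $K\times[0,1]$ to a
continuous function $g$. Then
\begin{equation}\label{eq:fact}
\sup_{y\in K}\Big|\int g_m(y,x)\,\nu_m(dx)-\int g(y,x)\,\nu(dx)\Big|\longrightarrow0.
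\end{equation}
Indeed, the masses of $\nu_m$ are bounded, so we may assume $g_m=g$. The
functions $y\mapsto\int g(y,x)\,\nu_m(dx)$ are then equicontinuous and converge
pointwise, hence uniformly.

\begin{lem}\label{lem:path}
We have $\hat s_t(\xi)\le CM^2$ and $|\nabla\hat s_t(\xi)|\le C\hat s_t(\xi)$.
Under \ref{A4}, $h\to0$ and, on every path,
$\hat s,\nabla\hat s,\nabla^2\hat s$ converge uniformly on $\Theta\times[0,1]$
to the continuous functions $s,\nabla s,\nabla^2s$.
\end{lem}
\begin{proof}
By positivity and compactness, $k\le C$ and $|\nabla k|\le Ck$ on
$\Theta\times[0,1]$. So \eqref{eq:hatint} gives $0\le\hat\sigma\le CM$ and
$|\nabla\hat\sigma|\le C\hat\sigma$, and the two inequalities follow.

Under \ref{A4}, each interval $(l/m,(l+1)/m)$, $0\le l<m$, has positive
$\mu$-measure, so it contains a maturity once $d$ is large. Thus $h\le2/m$
eventually, for every $m$. The functions $k,\nabla k,\nabla^2k$ are uniformly
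continuous. By \eqref{eq:hatint}, $\hat\sigma$ and its first two derivatives in
$\xi$ therefore converge to those of $\sigma$ uniformly in $(\xi,t,x)$, and the
limits are continuous in $(\xi,t,x)$. The same holds for $\hat\sigma^2$ and
$\sigma^2$. Now apply \eqref{eq:fact} to $\mu_d\to\mu$ with
$K=\Theta\times[0,1]$.
\end{proof}

The next lemma is the only place where the increments of $I$ are analyzed. Put
\[
G_i\coloneqq\sqrt n\,(W_{t_i}-W_{t_{i-1}}),\qquad
\hat s_i\coloneqq\hat s_{t_{i-1}}(\theta),\qquad
R_i\coloneqq Y_i-\hat s_iG_i^2,
\]
and let $E_i$ denote conditional expectation given $\mathscr G_{t_{i-1}}$.

\begin{lem}\label{lem:step}
For all $n$, $d$ and $i$,
\[
\|E_iR_i\|_1\le C(n^{-1}+h),\qquad\|R_i\|_2\le C(n^{-1/2}+h).
\]
\end{lem}
\begin{proof}
Write $t=t_{i-1}$ and $G=G_i$. For $u,v\in[t_i,1]$ let
\[
N^u\coloneqq\int_t^{t_i}k(u-r)\,dW_r,\qquad
c(u,v)\coloneqq E[N^uN^v]=\int_t^{t_i}k(u-r)k(v-r)\,dr=O(n^{-1}).
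\]
For $u\in[t,1]$ let
\[
\kappa^u\coloneqq k(\bar u-t),\qquad
Q^u\coloneqq
\begin{cases}
\sqrt n\,\big(e^{N^u-c(u,u)/2}-1\big),&u\ge t_i,\\
-\sqrt n,&u<t_i.
\end{cases}
\]
By \eqref{eq:V} and \eqref{eq:hatint}, for every $x\in[0,1]$,
\[
\sqrt n\,(I_{t_i}^x-I_t^x)=\int_t^xV_t^uQ^u\,du,\qquad
\hat\sigma_t^x(\theta)=\int_t^xV_t^u\kappa^u\,du.
\]
Squaring and integrating against $\mu_d$, we get the exact identity
\[
R_i=\iint_{[t,1]^2}V_t^uV_t^v\,\mu_d([u\vee v,1])\,
\big(Q^uQ^v-\kappa^u\kappa^vG^2\big)\,du\,dv.
\]
The last factor is independent of $\mathscr G_t$. The product of the others is
$\mathscr G_t$-measurable and at most $M^2$. By Fubini's theorem and
Minkowski's inequality,
\begin{align}
\|E_iR_i\|_1&\le C\iint_{[t,1]^2}\big|E[Q^uQ^v]-\kappa^u\kappa^v\big|\,du\,dv,
\label{eq:mean}\\
\|R_i\|_2&\le C\iint_{[t,1]^2}\big\|Q^uQ^v-\kappa^u\kappa^vG^2\big\|_2\,du\,dv.
\label{eq:size}
\end{align}
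Since $k(\cdot)$ is Lipschitz,
\begin{equation}\label{eq:lip}
k(u-r)=\kappa^u+O(n^{-1}+h),\qquad t\le r\le t_i\le u.
\end{equation}

Consider \eqref{eq:mean}. If $u,v\ge t_i$, the formula for lognormal moments
and \eqref{eq:lip} give
\[
E[Q^uQ^v]=n\big(e^{c(u,v)}-1\big)=\kappa^u\kappa^v+O(n^{-1}+h).
\]
If exactly one of $u,v$ is less than $t_i$, then $E[Q^uQ^v]=0$, because one
factor is constant and the other is centered. Such pairs fill an area of at
most $2/n$. If both are less than $t_i$, then $E[Q^uQ^v]=n$, on an area
$n^{-2}$. As $\kappa$ is bounded, this proves the first estimate.

For \eqref{eq:size}, put $\eta^u\coloneqq Q^u-\kappa^uG$. If $u\ge t_i$, then
\[
\eta^u=\sqrt n\,\big(e^{N^u-c(u,u)/2}-1-N^u\big)
+\sqrt n\int_t^{t_i}\big(k(u-r)-\kappa^u\big)\,dW_r.
\]
Here $N^u$ is centered Gaussian with variance $O(n^{-1})$, and
$|e^y-1-y|\le y^2e^{|y|}$, so the first term is $O(n^{-1/2})$ in $L^4$. By
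\eqref{eq:lip}, the second is centered Gaussian with standard deviation
$O(n^{-1}+h)$. On the interval $[t,t_i)$, of length $1/n$, we have
$\|\eta^u\|_4\le C\sqrt n$. Therefore
\[
\rho\coloneqq\int_t^1\|\eta^u\|_4\,du\le C(n^{-1/2}+h).
\]
Finally, $Q^uQ^v-\kappa^u\kappa^vG^2=\eta^u\eta^v+(\kappa^v\eta^u+\kappa^u\eta^v)G$.
By H\"older's inequality the integral in \eqref{eq:size} is at most
$\rho^2+C\rho\le C\rho$.
\end{proof}

\section{Convergence of Contrast Functions}\label{sec:contrast}
\begin{proof}[Proof of Theorem~\ref{thm:contrast}]
In terms of the positive measure
$\nu_n\coloneqq\frac1n\sum_{i=1}^n(Y_i+\epsilon)\delta_{t_{i-1}}$,
\begin{equation}\label{eq:Unu}
U_n(\xi)=\int\log\big(\hat s_t(\xi)+\epsilon\big)\,\ell_n(dt)
+\int\frac{\nu_n(dt)}{\hat s_t(\xi)+\epsilon}.
\end{equation}
Let $\nu(dt)\coloneqq(s_t(\theta)+\epsilon)\,dt$. For each integer $p\ge0$,
\[
\int t^p\,\nu_n(dt)=\int t^p\big(\hat s_t(\theta)+\epsilon\big)\,\ell_n(dt)
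+\frac1n\sum_{i=1}^nt_{i-1}^p\,\hat s_i(G_i^2-1)
+\frac1n\sum_{i=1}^nt_{i-1}^pR_i.
\]
Since $\ell_n$ converges weakly to Lebesgue measure, the first term tends to
$\int t^p\,\nu(dt)$ by Lemma~\ref{lem:path} and \eqref{eq:fact}. The second
has orthogonal summands, so it is $O(n^{-1/2})$ in $L^2$. The third is
$O(n^{-1/2}+h)$ in $L^2$ by Lemma~\ref{lem:step}.

Thus every subsequence has a further subsequence along which, almost surely,
all moments of $\nu_n$ converge to those of $\nu$. By the Weierstrass theorem,
$\nu_n\to\nu$ weakly along it. By Lemma~\ref{lem:path} and $\epsilon>0$, the two
integrands in \eqref{eq:Unu} and their first two derivatives in $\xi$ converge
uniformly to the same continuous expressions with $s$ in place of $\hat s$.
Hence \eqref{eq:fact}, with $K=\Theta$, gives the three uniform convergences
almost surely along the further subsequence. This proves convergence in
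probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consistency}]
Fix a path and a point $\xi\ne\theta$, and take $\delta$ from \ref{A2}. For
$1-\delta<t<x\le1$, the difference
\[
\sigma_t^x(\xi)-\sigma_t^x(\theta)
=\int_t^x\big(k(\xi,u-t)-k(\theta,u-t)\big)V_t^u\,du
\]
is nonzero, with a sign that does not depend on $x$. Since $\sigma\ge0$ and
$\mu((t,1])>0$, it follows that $s_t(\xi)\ne s_t(\theta)$ for all
$t\in(1-\delta,1)$. For $b>0$, the function $a\mapsto\log a+b/a$ is minimized
only at $a=b$. Hence $U(\xi)>U(\theta)$.

By Theorem~\ref{thm:contrast}, every subsequence has a further subsequence
along which $U_n\to U$ uniformly, almost surely. Along it, every cluster point
of $\hat\theta_n$ in the compact set $\Theta$ minimizes the continuous function
$U$, and so equals $\theta$.
\end{proof}

\section{Asymptotic Mixed Normality}\label{sec:clt}
We need two basic properties of stable convergence; see \cite{AE} or
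\cite[Chapter~3]{HL}. By L\'evy's continuity theorem, it suffices to check the
definition for the functions $g(x)=e^{\ii z^\T x}$. Also, Slutsky's lemma holds
in the following form. If $X_n\to X$ $\mathscr F$-stably and $A_n\to A$ in
probability on $(\Omega,\mathscr F,P)$, then
$\varphi(X_n,A_n)\to\varphi(X,A)$ $\mathscr F$-stably for every measurable
$\varphi$ that is almost surely continuous at $(X,A)$.

\begin{lem}\label{lem:clt}
For each $n$, let $f_1,\dots,f_n$ be random vectors in $\mathbb R^q$ such that
$f_i$ is $\mathscr G_{t_{i-1}}$-measurable and $|f_i|\le C$. If
$\frac2n\sum_if_if_i^\T\to\Sigma$ in probability, then
\[
L_n\coloneqq\frac1{\sqrt n}\sum_{i=1}^nf_i(G_i^2-1)\longrightarrow\Sigma^{1/2}\zeta
\qquad\text{$\mathscr F$-stably}.
\]
\end{lem}
\begin{proof}
Fix $z\in\mathbb R^q$ and a nonrandom real step function $b$ on $[0,1]$.
Constants may depend on both. Put
\[
a_i\coloneqq z^\T f_i,\qquad A_n\coloneqq\frac1n\sum_{i=1}^na_i^2,\qquad
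\Phi_n\coloneqq\exp(\ii z^\T L_n+A_n).
\]
Then $A_n$ and $\Phi_n$ are bounded by a constant, and
$A_n\to A\coloneqq z^\T\Sigma z/2$ in probability. Let
\[
X_i\coloneqq\frac{a_i(G_i^2-1)}{\sqrt n}+\int_{t_{i-1}}^{t_i}b\,dW,\qquad
\tau_i\coloneqq\frac{2a_i^2}n+\int_{t_{i-1}}^{t_i}b(r)^2\,dr=O(n^{-1}).
\]
We have $E_iX_i=0$ and $E_i|X_i|^3\le Cn^{-3/2}$. Moreover $E_iX_i^2=\tau_i$,
because the cross term is odd in the increments of $W$ after $t_{i-1}$.
Taylor's formula gives
\[
E_i\,e^{\ii X_i+\tau_i/2}
=e^{\tau_i/2}\big(1-\tau_i/2+O(n^{-3/2})\big)=1+O(n^{-3/2}).
\]
The products $\Pi_m\coloneqq\prod_{i\le m}e^{\ii X_i+\tau_i/2}$, $0\le m\le n$,
are bounded by a constant, so $|E\Pi_m-E\Pi_{m-1}|\le Cn^{-3/2}$. Summing over
$m$ yields $E\Pi_n\to1$. For $Z=\exp(\ii\int_0^1b\,dW)$ we have
$\Pi_n=Z\Phi_n/E[Z]$, and hence
\begin{equation}\label{eq:weak}
E[Z\Phi_n]\longrightarrow E[Z].
\end{equation}

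As $b$ varies, these $Z$ span a dense subspace of the complex space
$L^2(\mathscr G_1)$. Indeed, by uniqueness of Fourier transforms, a variable
orthogonal to all of them has conditional mean zero given any finitely many
values of $W$, and so it vanishes. Since the $\Phi_n$ are uniformly bounded,
\eqref{eq:weak} extends to $L^2(\mathscr G_1)$. Since they are
$\mathscr G_1$-measurable, it extends by conditioning to $L^2(\mathscr F)$.

Now let $Z$ be bounded and $\mathscr F$-measurable, and apply \eqref{eq:weak}
to $Ze^{-A}$. As $e^{A_n-A}\to1$ in $L^1$, we obtain
$E[Ze^{\ii z^\T L_n}]\to E[Ze^{-A}]=E[Ze^{\ii z^\T\Sigma^{1/2}\zeta}]$.
\end{proof}

Lemma~\ref{lem:path} and \eqref{eq:fact} show that, under \ref{A4} and on every
path,
\begin{equation}\label{eq:BDconv}
\hat B_n(\cdot)\to B(\cdot)\quad\text{and}\quad\hat D_n(\cdot)\to D(\cdot)
\quad\text{uniformly on }\Theta,
\end{equation}
and that both limits are continuous.

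\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $V_t^u=\partial_uI_t^u$ for $t<u$, the matrices $B$ and $D$ are
$\mathscr F^I$-measurable. Fix a path and a vector $z\ne0$, and take $\delta$
from \ref{A3}. For $t\in(1-\delta,1)$ we have $s_t(\theta)>0$ and
\[
z^\T\nabla s_t(\theta)=2\int_{(t,1]}\sigma_t^x(\theta)
\Big(\int_t^xz^\T\nabla k(\theta,u-t)V_t^u\,du\Big)\mu(dx)\ne0,
\]
because the integrand has one strict sign. Hence $z^\T Bz>0$ and $z^\T Dz>0$.

We turn to the score. Put
$w_i\coloneqq\nabla\hat s_{t_{i-1}}(\theta)/(\hat s_i+\epsilon)^2$.
Differentiating $U_n$ gives
\begin{equation}\label{eq:score}
-\sqrt n\,\nabla U_n(\theta)=\frac1{\sqrt n}\sum_{i=1}^nw_i(Y_i-\hat s_i)
=\frac1{\sqrt n}\sum_{i=1}^nw_i\hat s_i(G_i^2-1)
+\frac1{\sqrt n}\sum_{i=1}^nw_iR_i.
\end{equation}
The vectors $w_i$ and $f_i\coloneqq w_i\hat s_i$ are
$\mathscr G_{t_{i-1}}$-measurable. They are bounded by a constant, since
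$|\nabla\hat s|\le C\hat s$. The terms $w_i(R_i-E_iR_i)$ are martingale
differences, hence orthogonal in $L^2$. So Lemma~\ref{lem:step} and \ref{A5} give
\[
\Big\|\frac1{\sqrt n}\sum_{i=1}^nw_iR_i\Big\|_1
\le C\max_i\|R_i\|_2+C\sqrt n\max_i\|E_iR_i\|_1
\le C\big(n^{-1/2}+\sqrt n\,h\big)\longrightarrow0.
\]
Also $\frac2n\sum_if_if_i^\T=\hat D_n(\theta)\to D$ by \eqref{eq:BDconv}.
Lemma~\ref{lem:clt} now shows that \eqref{eq:score} converges
$\mathscr F$-stably to $D^{1/2}\zeta$.

It remains to pass from the score to the estimator. From
\[
\nabla U(\xi)=\int_0^1
\frac{\big(s_t(\xi)-s_t(\theta)\big)\nabla s_t(\xi)}{(s_t(\xi)+\epsilon)^2}\,dt
\]
we see that $\nabla^2U(\theta)=B$. By Theorem~\ref{thm:contrast},
Corollary~\ref{cor:consistency} and the continuity of $\nabla^2U$,
\[
H_n\coloneqq\int_0^1\nabla^2U_n\big(\theta+r(\hat\theta_n-\theta)\big)\,dr
\longrightarrow B\qquad\text{in probability}.
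\]
With probability tending to one, $H_n$ is invertible and $\hat\theta_n$ is an
interior point of $\Theta$. On this event
$0=\nabla U_n(\hat\theta_n)=\nabla U_n(\theta)+H_n(\hat\theta_n-\theta)$, that is,
\[
\sqrt n\,(\hat\theta_n-\theta)=H_n^{-1}\big(-\sqrt n\,\nabla U_n(\theta)\big).
\]
By Slutsky's lemma, this converges $\mathscr F$-stably to $B^{-1}D^{1/2}\zeta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:student}]
The first assertion follows from \eqref{eq:BDconv} and
Corollary~\ref{cor:consistency}. Under the hypotheses of
Theorem~\ref{thm:main}, it implies that $\hat\Gamma_n$ converges in probability
to the positive definite matrix $\Gamma$. By Slutsky's lemma, the studentized
error converges stably to $\Gamma^{-1/2}B^{-1}D^{1/2}\zeta$, which is standard
normal given $\mathscr F$.
\end{proof}

\end{document}
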